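\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\dist}{\mathrm{dist}}
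\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\DivVal}{\mathrm{DivVal}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\numberwithin{equation}{section}

\begin{document}

\title{A classification of multiplicities along geodesics of filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all functions that occur as the multiplicity along a geodesic of filtrations. On every analytically irreducible local domain of dimension $n\geq 2$, they are the functions $\int (1-t+ts)^{-n}\dd\sigma(s)$, where $\sigma$ is a compactly supported measure on $\bR_{>0}$ that satisfies Cheeger's isoperimetric inequality. It follows that the convexity theorem of Blum, Liu, and Qi is the first of an infinite sequence of inequalities with the same equality case. We also extend their theorem, and the classification, to arbitrary Noetherian local rings.
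\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\begin{center}
\emph{Unless stated otherwise, $(R,\fm,\kappa)$ is a Noetherian local ring of dimension $n\geq 1$\\ whose completion is a domain. It need not contain a field.}
\end{center}

\medskip

An \emph{$\fm$-filtration} $\fa_\bullet=(\fa_\la)_{\la\in\bR_{>0}}$ is a decreasing, left continuous family of $\fm$-primary ideals with $\fa_\la\fa_\mu\subset\fa_{\la+\mu}$. The powers of an $\fm$-primary ideal and the ideals of a valuation centered at $\fm$ are the basic examples. The size of a filtration is measured by its \emph{multiplicity}
\[
\e(\fa_\bullet)\coloneqq\lim_{m\to\infty}\frac{\e(\fa_m)}{m^n}=\lim_{m\to\infty}\frac{\ell(R/\fa_m)}{m^n/n!}.
\]
Blum, Liu, and Qi \cite{BLQ24}, building on \cite{XZ21,BLXZ23}, join two $\fm$-filtrations $\fa_{\bullet,0}$ and $\fa_{\bullet,1}$ by the \emph{geodesic}
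\[
\fa_{\la,t}\coloneqq\sum_{(1-t)x+ty=\la}\fa_{x,0}\cap\fa_{y,1},\qquad t\in[0,1],
\]
and study the function $E(t)\coloneqq\e(\fa_{\bullet,t})$. Assuming that $R$ contains a field and that $E(0),E(1)>0$, they prove that $E$ is smooth, that $E^{-1/n}$ is concave, and that $E^{-1/n}$ is affine exactly when the saturations of the two filtrations agree up to scaling \cite[Theorem 1.1]{BLQ24}. Among the consequences is a proof of the uniqueness of normalized volume minimizers.

The purpose of this article is to replace this list of properties by a necessary and sufficient condition on $E$, and to remove the hypotheses on the ring.

\subsection{Multiplicity along geodesics}
For a finite Borel measure $\sigma$ on $\bR_{>0}$, set
\[
T_\sigma(s)\coloneqq\min\big\{\sigma((0,s)),\ \sigma((s,\infty))\big\}.
\]
We call $\sigma$ a \emph{Cheeger measure} if it is nonzero, has compact support in $\bR_{>0}$, and
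\[
\sigma\geq h\,T_\sigma(s)\dd s\quad\text{ for some } h>0.
\]
This is the form that Cheeger's isoperimetric inequality takes on the real line; see \cite{BH97}. It forces the support of $\sigma$ to be an interval, possibly a point. It bounds the density of $\sigma$ from below, and it allows atoms and a singular continuous part.

\begin{theorem}\label{thm:main}
Assume $n\geq 2$. For a function $E\colon[0,1]\to\bR$, the following are equivalent.
\begin{enumerate}
\item There are $\fm$-filtrations $\fa_{\bullet,0}$ and $\fa_{\bullet,1}$ of $R$ with positive multiplicity such that $E(t)=\e(\fa_{\bullet,t})$ for all $t\in[0,1]$.
\item There is a Cheeger measure $\sigma$ such that, for all $t\in[0,1]$,
\begin{equation}\label{eq:main}
E(t)=\int\frac{\mathrm{d}\sigma(s)}{(1-t+ts)^n}.
\end{equation}
\end{enumerate}
The measure $\sigma$ is determined by $E$, and its support is the interval
\[
\Big[\,\inf_v\frac{v(\fa_{\bullet,0})}{v(\fa_{\bullet,1})},\ \sup_v\frac{v(\fa_{\bullet,0})}{v(\fa_{\bullet,1})}\,\Big],
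\]
where $v$ runs through the divisorial valuations centered at $\fm$.
\end{theorem}

In particular, the set of functions that occur depends only on $n$, and not on the singularity. When $n=1$, formula \eqref{eq:main} still holds and $\sigma$ is supported at one point (Proposition \ref{prop:formula}), since there is only one divisorial valuation up to scaling.

For rings containing a field, an integral formula equivalent to \eqref{eq:main}, with some compactly supported measure, is a step in the proof of the convexity theorem in \cite[Section 4]{BLQ24}. The main content of Theorem \ref{thm:main} is that this measure always satisfies the Cheeger inequality, and that it is subject to no other constraint. We deduce the inequality from a uniform isoperimetric estimate for the exceptional fiber of a blowup (Proposition \ref{prop:gap}). For the converse, we build filtrations from an infinite tree of infinitely near points.

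\subsubsection{Application to higher convexity}
Write $(n)_j\coloneqq n(n+1)\cdots(n+j-1)$, with $(n)_0=1$, and consider the Hankel determinants
\[
\Delta_k(t)\coloneqq\det\Big(\frac{E^{(i+j)}(t)}{(n)_{i+j}}\Big)_{0\leq i,j\leq k}.
\]

\begin{corollary}[Higher convexity]\label{cor:hankel}
Let $\fa_{\bullet,0}$ and $\fa_{\bullet,1}$ be $\fm$-filtrations with positive multiplicity. Then $E$ is real analytic on $[0,1]$, and exactly one of the following holds:
\begin{enumerate}
\item $\Delta_k(t)>0$ for all $k\geq1$ and $t\in[0,1]$;
\item $\widetilde\fa_{\bullet,0}=\widetilde\fa_{c\bullet,1}$ for some $c>0$, and $\Delta_k\equiv0$ for all $k\geq 1$.
\end{enumerate}
\end{corollary}

Here the tilde denotes saturation (Section \ref{ss:val}). Since
\begin{equation}\label{eq:second}
(E^{-1/n})''=-(n+1)\,E^{-2-1/n}\,\Delta_1,
\end{equation}
the case $k=1$ is \cite[Theorem 1.1]{BLQ24}, now also in mixed characteristic. For $k\geq2$, the strict inequality uses the connectedness of $\supp(\sigma)$.

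\subsection{Arbitrary local rings}
Cutkosky \cite{Cut26} developed the multiplicity $\e(\fa_\bullet)=\lim\e(\fa_m)/m^n$ on an arbitrary Noetherian local ring, where the limit of colengths may not exist. He extended the Rees and Minkowski theorems of \cite{BLQ24} to that setting. We do the same for geodesics.

\begin{theorem}\label{thm:general}
Let $(R,\fm)$ be any Noetherian local ring of dimension $n\geq1$, and let $R_1,\dots,R_r$ be the $n$-dimensional quotients of $\widehat R$ by its minimal primes.
\begin{enumerate}
\item If $\fa_{\bullet,0}$ and $\fa_{\bullet,1}$ have positive multiplicity, then $E$ is real analytic on $(0,1)$ and $E^{-1/n}\colon[0,1]\to(0,\infty]$ is concave. The latter is affine if and only if there is $c>0$ such that $v(\fa_{\bullet,0}R_i)=c\,v(\fa_{\bullet,1}R_i)$ for all $i$ and all divisorial valuations $v$ centered at the maximal ideal of $R_i$.
\item If $n\geq2$, the functions $t\mapsto\e(\fa_{\bullet,t})$ on $(0,1)$ that arise from pairs of $\fm$-filtrations are exactly the functions \eqref{eq:main} with $\sigma$ a sum of at most $r$ Cheeger measures.
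\end{enumerate}
\end{theorem}

The condition in (1) says that the saturations, in the sense of \cite{Cut26}, agree up to scaling. When $r\geq2$, the function $E$ can jump at $t=0$ and $t=1$, and (2) shows that the dichotomy in Corollary \ref{cor:hankel} fails.

\begin{remark}[Relation to earlier work]
The measure in Section \ref{sec:measure} is the one introduced in \cite{BLQ24}. We only replace the use of compatible bases, which is where a field was needed, by an identity of lengths. The same hypothesis on $R$ appears in Qi's theorem that these segments are geodesics for the Darvas metric \cite[Theorem 1.1]{Qi24}. The strategy of Section \ref{sec:cheeger} is modeled on an idea from K\"ahler geometry, where uniform estimates for the Laplacian are obtained by comparison with an auxiliary Monge--Amp\`ere equation \cite{GPS22,GT24}. Our substitute for the auxiliary solution is produced by a variant of Laufer's algorithm \cite{Lau72}. The finite configurations used in Section \ref{sec:construction} are clusters of infinitely near points, as in \cite{CGL96}.
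\end{remark}

Section \ref{sec:prelim} collects the results that we quote. Section \ref{sec:measure} proves the integral formula, Section \ref{sec:cheeger} the Cheeger inequality, and Section \ref{sec:construction} the converse. Corollary \ref{cor:hankel} and Theorem \ref{thm:general} are deduced in Section \ref{sec:app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Filtrations}
We set $\fa_\la\coloneqq R$ for $\la\leq0$, so that the sum defining the geodesic may be restricted to $x,y\geq0$. We write $\fa_{c\bullet}\coloneqq(\fa_{c\la})_\la$. A \emph{graded family} $J_\bullet=(J_m)_{m\in\bN}$ consists of $J_0=R$ and $\fm$-primary ideals $J_m$, $m\geq 1$, with $J_lJ_m\subset J_{l+m}$. By \cite[Theorem 6.5]{Cut14},
\begin{equation}\label{eq:volmult}
\e(J_\bullet)=\lim_{m\to\infty}\frac{\ell(R/J_m)}{m^n/n!}=\lim_{m\to\infty}\frac{\e(J_m)}{m^n}=\inf_{m\geq1}\frac{\e(J_m)}{m^n}.
\end{equation}
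We often use the identity $\ell(R/(I+J))+\ell(R/(I\cap J))=\ell(R/I)+\ell(R/J)$. The total mass of a measure $\rho$ is denoted by $|\rho|$.

\subsection{Valuations and saturation}\label{ss:val}
Let $\DivVal_{R,\fm}$ be the set of divisorial valuations centered at $\fm$. For $v$ in this set, put $v(\fa_\bullet)\coloneqq\lim v(\fa_m)/m=\inf v(\fa_m)/m$, and similarly for graded families. The \emph{saturation} of $\fa_\bullet$ is given by
\[
\widetilde\fa_\la\coloneqq\{f\in\fm\mid v(f)\geq\la\,v(\fa_\bullet)\text{ for all }v\in\DivVal_{R,\fm}\}.
\]
We use the following results. None of them requires $R$ to contain a field.
\begin{itemize}
\item[(V1)] (Izumi's inequality) For $v\in\DivVal_{R,\fm}$, there is $C>0$ with $v\leq C\,\ord_\fm$ on $R$ \cite[Lemma 2.4]{BLQ24}.
\item[(V2)] We have $\fa_\bullet\subset\widetilde\fa_\bullet$ and $\e(\fa_\bullet)=\e(\widetilde\fa_\bullet)$. Moreover, $\widetilde\fa_\bullet=\widetilde\fb_{c\bullet}$ if and only if $v(\fa_\bullet)=c\,v(\fb_\bullet)$ for all $v\in\DivVal_{R,\fm}$ \cite[Lemma 3.8, Proposition 3.9, Corollary 3.16]{BLQ24}.
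\item[(V3)] If $\fa_\bullet\subset\fb_\bullet$, then $\e(\fa_\bullet)=\e(\fb_\bullet)$ if and only if $v(\fa_\bullet)=v(\fb_\bullet)$ for all $v\in\DivVal_{R,\fm}$ \cite[Theorem 1.4]{BLQ24}.
\item[(V4)] We have $\e(\fa_\bullet)>0$ if and only if $\fa_\la\subset\fm^{\lceil c\la\rceil}$ for some $c>0$ and all $\la$. In this case, for any $\fm$-filtration $\fb_\bullet$, there is $C>0$ with $\fa_{C\la}\subset\fb_\la$ for all $\la\geq1$ \cite[Corollary 3.18, Lemma 2.3]{BLQ24}.
\end{itemize}
By (V1) and (V4), the numbers $v(\fa_\bullet)$ are all positive if $\e(\fa_\bullet)>0$, and all zero otherwise.

Extension to $\widehat R$ is a bijection on $\fm$-primary ideals that respects sums, products, intersections, and colengths. The divisorial valuations of $R$ and $\widehat R$ also correspond \cite[Proposition 9.3.5]{HS06}. We may therefore assume that $R$ is complete whenever convenient.

\subsection{Intersection numbers}\label{ss:int}
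Assume $R$ is complete and $n\geq2$. A \emph{model} is the normalized blowup $Y\to\Spec(R)$ of an $\fm$-primary ideal. The components $F$ of its closed fiber are projective varieties of dimension $n-1$ over $\kappa$. For $\bQ$-Cartier divisors $G_1,\dots,G_n$ supported on the closed fiber, set
\[
\e(G_1,\dots,G_n)\coloneqq\sum_F\ord_F(G_1)\,\big((-G_2)\cdots(-G_n)\cdot F\big),\qquad\e(G)\coloneqq\e(G,\dots,G).
\]
This form is symmetric \cite[Proposition 2.5]{BLQ24} and, by the projection formula, invariant under pullback to a higher model. We identify a divisor with its pullbacks.

An $\fm$-primary ideal $J$ defines a divisor $Z(J)$ by $J\cO_Y=\cO_Y(-Z(J))$ on any sufficiently high model, and $\e(Z(J))=\e(J)$ \cite[Proposition 2.6]{BLQ24}. We set $Z(R)\coloneqq0$. Let $\cC^+$ be the set of positive rational multiples of the divisors $Z(J)$ with $J$ $\fm$-primary, and let $\cC\coloneqq\cC^+-\cC^+$. We view elements of $\cC$ as functions on $\DivVal_{R,\fm}$, with $Z(J)(v)=v(J)$, and order them pointwise. Since
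\[
Z(JJ')=Z(J)+Z(J')\quad\text{ and }\quad Z(J+J')=\min\{Z(J),Z(J')\},
\]
the cone $\cC^+$ is closed under sums and minima, and the $\bQ$-vector space $\cC$ is closed under minima and maxima. We write $G_+\coloneqq\max\{G,0\}$.

Given $D\in\cC^+$, we use the notation
\[
\langle G,G'\rangle\coloneqq\e(G,G',D,\dots,D),\qquad\|G\|^2\coloneqq\langle G,G\rangle,\qquad\deg_F(Z)\coloneqq(-Z)\cdot(-D)^{n-2}\cdot F.
\]
The number $\deg_F(Z)$ is unchanged when $F$ is replaced by its strict transform. If $Z$ and $D$ are defined on $Y$, the projection formula gives
\begin{equation}\label{eq:pairing}
\langle G,Z\rangle=\sum_{F\subset Y}\ord_F(G)\deg_F(Z)\quad\text{ for all }G\in\cC.
\end{equation}

\begin{lemma}\label{lem:int}
Let $G,G'\in\cC$ and $D,Z,Z_2,\dots,Z_n\in\cC^+$.
\begin{enumerate}
\item If $G\geq0$, then $\e(G,Z_2,\dots,Z_n)\geq0$. In particular, $\e$ is increasing on $\cC^+$.
\item If $\min\{G,G'\}=0$, then $\langle G,G'\rangle=0$.
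\item $\e(Z)\geq\e(D)+n\langle Z-D,D\rangle$.
\item $\|G\|^2\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) holds because each $-Z_i$ is nef on the closed fiber. For (2), we may scale so that $G-G'=Z(J)-Z(J')$. Then $G=Z(J)-Z(J+J')$ and $G'=Z(J')-Z(J+J')$. Hence $\cO_Y(-G)+\cO_Y(-G')=\cO_Y$ on a high model, and the supports are disjoint.

The Minkowski inequality $\e(JJ')^{1/n}\leq\e(J)^{1/n}+\e(J')^{1/n}$ of Teissier and Rees--Sharp \cite{RS78} shows that $\e$ is convex on $\cC^+$. This gives (3). For (4), write $G=Z-Z'$ with $Z,Z'\in\cC^+$. For rational $\ep>0$, the polynomial $\tau\mapsto\e(D+\ep Z'+\tau G)$ is convex on $[0,\ep]$. Take its second derivative at $\tau=0$ and let $\ep\to0$.
\end{proof}

\section{Multiplicity and measures}\label{sec:measure}

Fix $\fm$-filtrations $\fa_{\bullet,0}$ and $\fa_{\bullet,1}$ with positive multiplicity. For $x,y\geq0$ and $s>0$, set
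\[
\fc_{x,y}\coloneqq\fa_{x,0}\cap\fa_{y,1},\qquad H(x,y)\coloneqq\lim_{m\to\infty}\frac{\ell(R/\fc_{mx,my})}{m^n/n!},\qquad M_s(x,y)\coloneqq\max\{x,y/s\}.
\]

\subsection{The measure of a pair}

\begin{proposition}\label{prop:measure}
There is a unique finite measure $\sigma$ with compact support in $\bR_{>0}$ such that $H=\int M_s^n\dd\sigma(s)$. If $x_0\geq\dots\geq x_N\geq0$ and $0\leq y_0\leq\dots\leq y_N$, then
\begin{equation}\label{eq:stair}
\lim_{m\to\infty}\frac{\ell\big(R/\sum_i\fc_{mx_i,my_i}\big)}{m^n/n!}=\int\min_iM_s(x_i,y_i)^n\dd\sigma(s).
\end{equation}
\end{proposition}

We call $\sigma$ the \emph{measure of the pair} $(\fa_{\bullet,0},\fa_{\bullet,1})$.

\begin{proof}
The function $H$ is homogeneous of degree $n$ and non-decreasing in each variable. By (V4), there is $C>1$ such that $H(x,y)=H(x,0)$ for $x\geq Cy$ and $H(x,y)=H(0,y)$ for $y\geq Cx$. These properties imply that $H$ is continuous. For $x\leq x'$ and $y\leq y'$, the ideals $\fc_{x',y}$ and $\fc_{x,y'}$ lie in $\fc_{x,y}$ and intersect in $\fc_{x',y'}$. Therefore
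\[
H(x',y)+H(x,y')-H(x',y')-H(x,y)\geq0.
\]
It follows that there is a Radon measure $\mu$ on $\bR_{\geq0}^2$ with
\[
\mu([0,x]\times[0,y])=H(x,0)+H(0,y)-H(x,y).
\]
It is homogeneous of degree $n$ and concentrated on $\{0<x/C\leq y\leq Cx\}$. Define $\sigma(B)\coloneqq\mu(\{0<x\leq1,\ y/x\in B\})$. By homogeneity, $\mu=\mathrm{d}(x^n)\otimes\sigma$ in the coordinates $(x,s=y/x)$. Thus
\[
H(x,0)+H(0,y)-H(x,y)=\int\min\{x,y/s\}^n\dd\sigma(s).
\]
Taking $y\gg x$ gives $H(x,0)=\int x^n\dd\sigma$, and taking $x\gg y$ gives $H(0,y)=\int(y/s)^n\dd\sigma$. Hence $H=\int M_s^n\dd\sigma$. Uniqueness holds because this formula implies
\begin{equation}\label{eq:tail}
\tfrac1n\,\partial_xH(1,y)=\sigma((y,\infty))\quad\text{ whenever }\sigma(\{y\})=0.
\end{equation}

For $1\leq k\leq N$, we have
\[
\Big(\sum_{i<k}\fc_{x_i,y_i}\Big)\cap\fc_{x_k,y_k}=\fc_{x_{k-1},y_k},
\]
since the sum lies in $\fa_{x_{k-1},0}$ and contains $\fc_{x_{k-1},y_k}$. By induction on $N$, the left side of \eqref{eq:stair} is therefore $\sum_{i=0}^NH(x_i,y_i)-\sum_{i=1}^NH(x_{i-1},y_i)$. Likewise,
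\[
\max\Big\{\min_{i<k}M_s(x_i,y_i),\ M_s(x_k,y_k)\Big\}=M_s(x_{k-1},y_k),
\]
so the integrand in \eqref{eq:stair} is $\sum_{i=0}^NM_s(x_i,y_i)^n-\sum_{i=1}^NM_s(x_{i-1},y_i)^n$. This proves \eqref{eq:stair}.
\end{proof}

\subsection{The integral formula}

\begin{proposition}\label{prop:formula}
The measure $\sigma$ of the pair is the unique compactly supported measure on $\bR_{>0}$ that satisfies \eqref{eq:main}. The smallest and largest points of its support are the infimum and supremum of $v(\fa_{\bullet,0})/v(\fa_{\bullet,1})$ over $v\in\DivVal_{R,\fm}$.
\end{proposition}

\begin{proof}
For $t=0,1$, formula \eqref{eq:main} is the formula for $H(1,0)$ and $H(0,1)$. Let $0<t<1$ and $N\geq1$, and set $x_i\coloneqq\frac{N-i}{N(1-t)}$ and $y_i\coloneqq\frac{i}{Nt}$ for $0\leq i\leq N$. These points lie on the line $(1-t)x+ty=1$, and every point of $\bR^2_{\geq0}$ with $(1-t)x+ty=1+1/N$ dominates one of them coordinatewise. Hence
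\[
\fa_{(1+1/N)m,t}\subset\sum_i\fc_{mx_i,my_i}\subset\fa_{m,t}
\quad\text{ and }\quad
1\leq(1-t+ts)\min_iM_s(x_i,y_i)\leq1+\tfrac1N.
\]
Applying \eqref{eq:stair} and letting $N\to\infty$ gives \eqref{eq:main}. The derivatives of $E$ at $0$ determine all moments of $\sigma$, which proves uniqueness.

For $c>0$, we have $\supp(\sigma)\subset[c,\infty)$ if and only if $H(1,c)=H(1,0)$. If this equality holds, then (V3) gives $v(\fa_{\bullet,0})=v(\fa_{\bullet,0}\cap\fa_{c\bullet,1})\geq c\,v(\fa_{\bullet,1})$ for all $v$. Conversely, if $v(\fa_{\bullet,0})\geq c\,v(\fa_{\bullet,1})$ for all $v$, then $\fa_{m,0}+\fa_{cm,1}\subset\widetilde\fa_{cm,1}$. By (V2), this gives $H(1,0)+H(0,c)-H(1,c)\geq H(0,c)$, so $H(1,c)=H(1,0)$. This identifies the smallest point of the support. The largest is found in the same way, by comparing $H(1,c)$ with $H(0,c)$.
\end{proof}

\section{The Cheeger inequality}\label{sec:cheeger}

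In this section, $R$ is complete and $n\geq2$. We show that the measure of a pair is a Cheeger measure. The main step is the following estimate. It says that a divisor $W$ which separates $D$ into two disjoint parts has self-intersection at least proportional to the smaller part, with a constant that does not depend on the model.

\begin{proposition}\label{prop:gap}
For every $\delta>0$, there is $c=c(R,\delta)>0$ with the following property. Let $D\in\cC^+$ and $q\in\bQ_{>0}$ satisfy $D\leq qZ(\fm)$ and $\e(D)\geq\delta q^n$. If $D=G+G'+W$ with $G,G',W\in\cC$ non-negative and $\min\{G,G'\}=0$, then
\[
\|W\|^2\geq c\,\min\{\langle G,D\rangle,\langle G',D\rangle\}.
\]
\end{proposition}

\subsection{Three estimates}
The first estimate is an analogue of Picone's inequality for Dirichlet forms.

\begin{lemma}\label{lem:picone}
Let $D,Z\in\cC^+$ be defined on a model $Y$. For every $G\in\cC$ with $G\geq0$,
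\[
\|G\|^2\geq\sum_{F\subset Y}\frac{\ord_F(G)^2}{\ord_F(Z)}\deg_F(Z).
\]
\end{lemma}

\begin{proof}
Fix a rational $\ep>0$, and set $G_j\coloneqq(G-j\ep Z)_+$ and $U_j\coloneqq G_{j-1}-G_j$. Then $\min\{\ep Z-U_j,G_j\}=0$, so $\langle U_j,G_j\rangle=\ep\langle Z,G_j\rangle$ by Lemma \ref{lem:int}(2). Lemma \ref{lem:int}(4) now gives
\[
\|G_{j-1}\|^2=\|G_j+U_j\|^2\geq\|G_j\|^2+2\ep\langle G_j,Z\rangle.
\]
Summing over $j\geq1$ and using \eqref{eq:pairing}, we obtain
\[
\|G\|^2\geq\sum_{F\subset Y}\deg_F(Z)\cdot2\ep\sum_{j\geq1}\big(\ord_F(G)-j\ep\,\ord_F(Z)\big)_+.
\]
As $\ep\to0$, the factor after $\deg_F(Z)$ tends to $\ord_F(G)^2/\ord_F(Z)$.
\end{proof}

The second estimate is a standard count of jets. We need it with the exact leading term.

\begin{lemma}\label{lem:sections}
Let $F'\to F$ be a birational morphism of integral projective $\kappa$-schemes of dimension $d\geq1$. Let $\cL$ be an ample, globally generated line bundle on $F$, and set $V\coloneqq(\cL^d)$. If $\cM$ is a line bundle on $F'$ and $k\geq1$ is an integer with $(\cM\cdot\cL^{d-1})<kV$, then $h^0(F',\cM)\leq V\binom{k+d-1}{d}$.
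\end{lemma}

\begin{proof}
After a purely transcendental extension, we may assume $\kappa$ is infinite. Then $d+1$ general sections of $\cL$ define a finite morphism $F\to\bP^d$ of degree $V$. Choose a $\kappa$-point of $\bP^d$, with ideal $\mathfrak n$, over a neighborhood of which $F'$ is finite and flat. Since $\cM/\mathfrak n^k\cM$ has dimension $V\binom{k+d-1}{d}$ over $\kappa$, it suffices to show $H^0(F',\mathfrak n^k\cM)=0$.

Let $\Gamma$ be the exceptional Cartier divisor of the blowup of $\mathfrak n\cO_{F'}$. This blowup maps with degree $V$ to the blowup of $\bP^d$ along $\mathfrak n$. Hence $\cL-\Gamma$ is globally generated and $\Gamma\cdot(\cL-\Gamma)^{d-1}=V$. Also, $\cM$ is trivial on $\Gamma$. A nonzero section of $\mathfrak n^k\cM$ would therefore give
\[
0\leq(\cM-k\Gamma)\cdot(\cL-\Gamma)^{d-1}=(\cM\cdot\cL^{d-1})-kV<0.\qedhere
\]
\end{proof}

The third estimate is where the irreducibility of $R$ is essential.

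\begin{lemma}\label{lem:overlap}
For every $\delta>0$, there is $c_0=c_0(R,\delta)>0$ with the following property. Let $q\geq1$ be an integer and $J_\bullet,J'_\bullet$ graded families with $\fm^{qm}\subset J_m\cap J'_m$ for all $m$. If $\e(J'_\bullet)\geq\delta q^n$, then
\[
\e(J_\bullet)+\e(J'_\bullet)-\e(J_\bullet\cap J'_\bullet)\geq c_0\,\e(J_\bullet).
\]
\end{lemma}

\begin{proof}
Since $Z(J'_m)\leq qmZ(\fm)$, equation \eqref{eq:volmult} and Lemma \ref{lem:int}(1) give
\[
\delta(qm)^n\leq\e(J'_m)\leq(qm)^{n-1}\,\e\big(Z(J'_m),Z(\fm),\dots,Z(\fm)\big).
\]
The last factor is a fixed linear combination of the values of $J'_m$ at the Rees valuations of $\fm$. By (V1), it is at most $C\,\ord_\fm(J'_m)$ with $C=C(R)$. Hence $\ord_\fm(J'_m)\geq\delta qm/C$.

Write $\fm=(f_1,\dots,f_g)$ and $\fm^{[j]}\coloneqq(f_1^j,\dots,f_g^j)$, and fix an integer $N\geq gC/\delta$. Let $m$ be divisible by $N$ and set $j\coloneqq qm/N$. Then $J'_m\subset\fm^{gj}\subset\fm^{[j]}$ and $\fm^{[Nj]}\subset J_m$. The monomials in $f_1^j,\dots,f_g^j$ with all exponents less than $N$ give a filtration of $R/J_m$ whose $N^g$ successive quotients are quotients of $R/(J_m+\fm^{[j]})$. Thus
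\[
\ell(R/J_m)\leq N^g\,\ell(R/(J_m+J'_m)).
\]
Letting $m\to\infty$ proves the lemma with $c_0=N^{-g}$.
\end{proof}

\subsection{An auxiliary graded family}
Let $I$ be an $\fm$-primary ideal and $D=Z(I)$. Let $F_1,\dots,F_l$ be the components of the closed fiber of the normalized blowup of $I$. We write $v_i\coloneqq\ord_{F_i}$, $\deg_i(J)\coloneqq\deg_{F_i}(Z(J))$, and $V_i\coloneqq\deg_i(I)>0$.

\begin{lemma}\label{lem:aux}
For every nonempty $A\subset\{1,\dots,l\}$, there is a graded family $J_\bullet$ such that
\begin{enumerate}
\item $I^k\subset J_k$ and $\deg_i(J_k)\geq kV_i$ for all $k\geq1$ and $i\in A$;
\item $\e(J_\bullet)\leq\sum_{i\in A}v_i(J_\bullet)V_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call an ideal $K$ of finite colength \emph{$k$-admissible} if $\deg_i(K)\geq kV_i$ for all $i\in A$. For example, $I^k$ is $k$-admissible. We construct inductively a $k$-admissible ideal $J_k$ that contains every $k$-admissible ideal, beginning with $J_0=R$.

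Start with $J=J_{k-1}$, which contains every $k$-admissible ideal. If $\deg_i(J)<kV_i$ for some $i\in A$, replace $J$ by
\[
J^\flat\coloneqq\{f\in J\mid v_i(f)>v_i(J)\}\subsetneq J.
\]
We claim that every $k$-admissible $K\subset J$ lies in $J^\flat$. Otherwise $v_i(K)=v_i(J)$, so the effective divisor $Z(K)-Z(J)$ does not contain the strict transform $F_i'$ of $F_i$. Then
\[
\deg_i(J)-\deg_i(K)=(Z(K)-Z(J))\cdot(-D)^{n-2}\cdot F'_i\geq0,
\]
which contradicts $\deg_i(J)<kV_i$. In particular, all ideals produced by repeating this step contain $I^k$. So the process stops, and its last term is the required $J_k$. Since $J_kJ_{k'}$ is $(k+k')$-admissible, $J_\bullet$ is a graded family, and (1) holds.

At each step, $J/J^\flat$ embeds in the space of sections of $\cO(-Z(J))|_{F'_i}$. Lemma \ref{lem:sections}, with $\cL=\cO(-D)|_{F_i}$, gives $\ell(J/J^\flat)\leq V_i\binom{k+n-2}{n-1}$. The step raises $v_i(J)$ by at least $1$ and lowers no $v_j(J)$. Setting $z_k\coloneqq\sum_{i\in A}v_i(J_k)V_i$, we obtain
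\[
\ell(R/J_m)\leq\sum_{k=1}^m(z_k-z_{k-1})\binom{k+n-2}{n-1}.
\]
We have $z_k=kz+o(k)$, where $z\coloneqq\sum_{i\in A}v_i(J_\bullet)V_i$. Summation by parts shows that the right side is $zm^n/n!+o(m^n)$, which proves (2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gap}]
Scaling $D,G,G',W$, and $q$ by a common factor, we may assume that $q$ is an integer and $D=Z(I)$. Replacing $I$ by $I+\fm^q$ does not change $D$, so we may assume $\fm^q\subset I$. With the notation above, let $A\coloneqq\{i\mid v_i(G)>0\}$, let $A'$ be its complement, and set
\[
\nu\coloneqq\sum_{i\in A}v_i(I)V_i,\qquad\nu'\coloneqq\sum_{i\in A'}v_i(I)V_i,\qquad\eta\coloneqq\|W\|^2.
\]
Then $\nu+\nu'=\e(D)$, $\langle G,D\rangle\leq\nu$, and $\langle G',D\rangle\leq\nu'$. It suffices to prove $\eta\geq c\min\{\nu,\nu'\}$, and we may assume that $A$ and $A'$ are nonempty.

Let $J_\bullet$ and $J'_\bullet$ be the families given by Lemma \ref{lem:aux} for $A$ and $A'$. Set $z\coloneqq\sum_{i\in A}v_i(J_\bullet)V_i$ and $z'\coloneqq\sum_{i\in A'}v_i(J'_\bullet)V_i$. Then
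\begin{equation}\label{eq:upper}
\e(J_\bullet)\leq z\leq\nu\quad\text{ and }\quad\e(J'_\bullet)\leq z'\leq\nu'.
\end{equation}
Apply Lemma \ref{lem:picone} with $Z=Z(J_k)/k$, and keep only the terms with $i\in A$. This gives
\[
\|G\|^2\geq\sum_{i\in A}\frac{v_i(G)^2}{v_i(Z)}V_i\geq\sum_{i\in A}\big(2v_i(G)-v_i(Z)\big)V_i.
\]
Letting $k\to\infty$, we get $\|G\|^2\geq2\langle G,D\rangle-z$. Since $v_i(G')=0$ for $i\in A$, the same argument gives $\|G'\|^2\geq2\langle G',D\rangle-z'$. As $\langle G,G'\rangle=0$, it follows that
\[
\eta=\|D-G-G'\|^2\geq\e(D)-z-z'.
\]
The divisor $Z(J_k\cap J'_k)/k$ has pairing at least $z+z'$ with $D$. By Lemma \ref{lem:int}(3),
\begin{equation}\label{eq:lower}
\e(J_\bullet\cap J'_\bullet)\geq\e(D)-n\eta=\nu+\nu'-n\eta.
\end{equation}
Since $\e(J_\bullet\cap J'_\bullet)\leq\e(J_\bullet)+\e(J'_\bullet)$, the inequalities \eqref{eq:upper} and \eqref{eq:lower} yield
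\[
\e(J_\bullet)\geq\nu-n\eta,\qquad\e(J'_\bullet)\geq\nu'-n\eta,\qquad\e(J_\bullet)+\e(J'_\bullet)-\e(J_\bullet\cap J'_\bullet)\leq n\eta.
\]
These are symmetric in the two families, so we may assume $\nu\leq\nu'$. If $n\eta\geq\nu/2$, we are done. Otherwise $\e(J_\bullet)\geq\nu/2$ and $\e(J'_\bullet)\geq\nu'/2\geq\delta q^n/4$. Lemma \ref{lem:overlap} then gives $n\eta\geq c_0(R,\delta/4)\,\nu/2$.
\end{proof}

\subsection{The density of the measure}

\begin{proposition}\label{prop:cheeger}
The measure $\sigma$ of a pair of $\fm$-filtrations with positive multiplicity is a Cheeger measure.
\end{proposition}

\begin{proof}
Let $[s_-,s_+]$ be the convex hull of $\supp(\sigma)$, and let $f$ be the density of the absolutely continuous part of $\sigma$. For almost every $s\in[s_-,s_+]$,
\begin{equation}\label{eq:lebesgue}
\sigma([s-r,s+r])=2rf(s)+o(r)\quad\text{ as }r\to0.
\end{equation}
Fix such an $s$. Choose an integer $q$ with $\fm^q\subset\fc_{2,2s_+}$, and let $c$ be the constant of Proposition \ref{prop:gap} for $\delta=H(1,0)/q^n$. Neither depends on $s$. We will prove
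\begin{equation}\label{eq:goal}
8ns\,f(s)\geq c\,T_\sigma(s).
\end{equation}
Since $T_\sigma$ vanishes outside $[s_-,s_+]$, this implies the proposition.

\emph{Step 1: Approximation by ideals.} Let $\ep=1/N$ with $N\geq2$ an integer, and set
\[
I_m\coloneqq\fc_{(1+2\ep)m,\,sm}\quad\text{ and }\quad I'_m\coloneqq\fc_{m,\,(1+2\ep)sm}.
\]
The graded family $\fd_k\coloneqq\sum_{i+j=k}I_iI'_j$ satisfies $\fd_k\supset I_k+I'_k$. So \eqref{eq:stair} gives
\[
\e(\fd_\bullet)-H(1,s)\leq\int\Big(\min\{M_u(1+2\ep,s),M_u(1,(1+2\ep)s)\}^n-M_u(1,s)^n\Big)\dd\sigma(u).
\]
The integrand vanishes unless $s/(1+2\ep)<u<(1+2\ep)s$, and there it is at most $(1+2\ep)^n-1$. By \eqref{eq:lebesgue}, the integral is at most $8nsf(s)\ep^2+o(\ep^2)$ as $\ep\to0$.

Let $m=k!$, and set $P\coloneqq Z(I_m)/m$ and $P'\coloneqq Z(I'_m)/m$. For $i\leq k$, we have $Z(I_i)\geq iP$ and $Z(I'_i)\geq iP'$. Hence $Z(\fd_k)/k\geq\min\{P,P'\}$. Taking $k$ large in terms of $\ep$ and using \eqref{eq:volmult}, we may therefore arrange that
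\begin{gather}
\e(\min\{P,P'\})\leq H(1,s)+8nsf(s)\ep^2+o(\ep^2),\label{eq:min}\\
\e(P)\leq H(1+2\ep,s)+\ep^2,\qquad\e(P')\leq H(1,(1+2\ep)s)+\ep^2.\label{eq:PP}
\end{gather}

\emph{Step 2: A separating divisor.} Set
\[
D\coloneqq\min\Big\{P,\ P',\ \frac{P+P'}{2+2\ep}\Big\}.
\]
With $m'\coloneqq(2N+2)m$, the divisor $m'D$ is defined by the ideal $I_m^{2N+2}+(I'_m)^{2N+2}+(I_mI'_m)^N$, which lies in $\fc_{m',sm'}$. Thus $\e(D)\geq H(1,s)\geq\delta q^n$. Also $D\leq P\leq qZ(\fm)$. Define
\[
G\coloneqq\ep^{-1}\big((1+\ep)D-P\big)_+,\qquad G'\coloneqq\ep^{-1}\big((1+\ep)D-P'\big)_+,\qquad W\coloneqq D-G-G'.
\]
Since $P+P'\geq2(1+\ep)D$, we have $\min\{G,G'\}=0$. Consequently
\[
D'\coloneqq D+\ep W=\min\{P,P',(1+\ep)D\}.
\]
This lies in $\cC^+$ and is at least $D$, so $W\geq0$. Now expand
\[
\e(D')-\e(D)=\ep\sum_{j=0}^{n-1}\e(W,\underbrace{D',\dots,D'}_{j},D,\dots,D).
\]
All terms are non-negative, and those with $j=0,1$ contribute $2\ep\langle W,D\rangle+\ep^2\|W\|^2$. Since $\e(D')\leq\e(\min\{P,P'\})$ and $\e(D)\geq H(1,s)$, we deduce from \eqref{eq:min} that
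\begin{equation}\label{eq:W}
\|W\|^2\leq8nsf(s)+o(1)\quad\text{ and }\quad\langle W,D\rangle=o(1).
\end{equation}

\emph{Step 3: The size of the two parts.} Put $\beta\coloneqq\int_{(0,s)}(s/u)^n\dd\sigma(u)$ and $\beta'\coloneqq\sigma((s,\infty))$. Both are at least $T_\sigma(s)$. Since $\sigma(\{s\})=0$, we have $H(1,s)=\beta+\beta'$, and dominated convergence gives
\[
H(1+2\ep,s)=H(1,s)+2n\ep\beta'+o(\ep),\qquad H(1,(1+2\ep)s)=H(1,s)+2n\ep\beta+o(\ep).
\]
We have $P\geq D+2\ep G'$. This is clear where $G'=0$. Where $G'>0$, it follows from $G'\leq D$ and
\[
P\geq2(1+\ep)D-P'=(1+\ep)D+\ep G'.
\]
Lemma \ref{lem:int} therefore gives $\e(P)\geq H(1,s)+2n\ep\langle G',D\rangle$, so $\langle G',D\rangle\leq\beta'+o(1)$ by \eqref{eq:PP}. Using \eqref{eq:W}, we get
\[
\langle G,D\rangle=\e(D)-\langle G',D\rangle-\langle W,D\rangle\geq\beta-o(1).
\]
In the same way, $\langle G',D\rangle\geq\beta'-o(1)$. Proposition \ref{prop:gap} now gives $\|W\|^2\geq c\,T_\sigma(s)-o(1)$. Comparing with \eqref{eq:W} and letting $\ep\to0$ proves \eqref{eq:goal}.
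\end{proof}

\section{Construction of geodesics}\label{sec:construction}

In this section, we show that every Cheeger measure is the measure of a pair. Until Section \ref{ss:proofmain}, $R$ is a complete regular local ring of dimension $n\geq2$, and $b\coloneqq2^{n-1}$.

\subsection{Infinitely near points}
We define an infinite rooted tree $\bT$ of $\kappa$-rational infinitely near points. Its root $o$ is the closed point of $\Spec(R)$. Blowing up a point $u\in\bT$ gives a divisor $F_u\simeq\bP^{n-1}_\kappa$. If $u\neq o$, the strict transform of the preceding exceptional divisor meets $F_u$ in a hyperplane; if $u=o$, choose any hyperplane. Identify the complement of this hyperplane with $\mathbb A^{n-1}_\kappa$. The \emph{children} of $u$ are the $b$ points of $\{0,1\}^{n-1}$. Each of them lies on exactly one exceptional divisor.

Write $\ord_u\coloneqq\ord_{F_u}$. If $u'$ is a child of $u$ and $0\neq f\in R$, then $\ord_{u'}(f)-\ord_u(f)$ is the multiplicity at $u'$ of the strict transform of $\{f=0\}$. Multiplicities do not increase under point blowups. Hence
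\begin{equation}\label{eq:concave}
\text{$u\mapsto\ord_u(f)$ is non-decreasing and concave along every path leaving $o$.}
\end{equation}

For a finite subtree $S\ni o$, let $Y_S$ be the model obtained by blowing up the points of $S$, and let $F_u^*$ be the total transform of $F_u$. An $\bR$-divisor $Z=\sum_{u\in S}a_uF_u^*$ with $a_u\geq0$ and $a_o>0$ defines an $\fm$-filtration
\[
\fb_\la(Z)\coloneqq\{f\in R\mid\ord_u(f)\geq\la\,\ord_u(Z)\text{ for all }u\in S\}.
\]
Here $\ord_u(Z)$ is the sum of the coefficients $a_{u'}$ over the path from $o$ to $u$.

\begin{lemma}\label{lem:cluster}
Let $Z$ be as above.
\begin{enumerate}
\item Suppose that for each $u\in S$, either $u$ has a single child $u'$ in $S$ and $a_{u'}\leq a_u$, or all children $u'\in S$ of $u$ satisfy $a_{u'}\leq a_u/2$. Then $-Z$ is nef.
\item If $-Z$ is nef, then $\e(\fb_\bullet(Z))=\sum_{u\in S}a_u^n$.
\end{enumerate}
\end{lemma}

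\begin{proof}
The strict transform of $F_u$ in $Y_S$ is the blowup of $\bP^{n-1}$ at the children $u'\in S$ of $u$. The restriction of $-Z$ to it is $a_u\xi-\sum a_{u'}\Gamma_{u'}$, where $\xi$ is the hyperplane class and $\Gamma_{u'}$ is the divisor over $u'$. A single point is cut out by linear forms, and the reduced scheme $\{0,1\}^{n-1}$ is cut out by the quadrics $X_i(X_i-X_0)$. So $\xi-\Gamma_{u'}$ and $2\xi-\sum\Gamma_{u'}$ are nef. Under either hypothesis, $-Z$ is therefore non-negative on the curves that lie in no $\Gamma_{u'}$. It is non-negative on the remaining curves since $a_{u'}\geq0$. This proves (1).

By the projection formula, the mixed intersection numbers of the $F_u^*$ vanish, and $\e(F_u^*)=1$. So $\e(Z)=\sum a_u^n$. If $Z$ is rational and $-Z$ is ample, then $Z(\fb_m(Z))=mZ$ for sufficiently divisible $m$, and (2) follows. In general, all $\ord_u(Z)$ are positive, so there are rational divisors $Z'\leq Z\leq Z''$ arbitrarily close to $Z$ with $-Z'$ and $-Z''$ ample. Statement (2) follows by monotonicity.
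\end{proof}

\subsection{Nodes and their measures}
A \emph{node} is a point $v\in\bT$ together with positive numbers $s_v,p_v,\alpha_v$. We attach to it a function of $(x,y)\in\bR^2_{\geq0}$ and a mass:
\[
z_v\coloneqq p_vM_{s_v},\qquad m_v\coloneqq p_v\alpha_v^{n-1}.
\]
We always start from a node at $o$ with $p_o=\alpha_o$, and set $a_o\coloneqq z_o$.

To \emph{expand} a node $v$ is to attach $b$ new nodes, its \emph{successors}, as follows. For each child $u_1$ of $v$, choose $s_w>0$ and an integer $L=L_w\geq1$. Let $w$ be the end of a path $u_1,\dots,u_L=w$ in which each point is a child of the previous one. Put
\[
\tau\coloneqq\frac{L\alpha_v}{2p_v},\qquad\theta\coloneqq\frac{s_w}{s_v},\qquad\theta_-\coloneqq\min\{1,\theta\},
\]
and define
\[
p_w\coloneqq(1+\tau)\theta_-p_v,\qquad\alpha_w\coloneqq\frac{\alpha_v}2\Big(\theta_--\frac{|\theta-1|}\tau\Big),\qquad a_w\coloneqq\frac{z_w-z_v}L.
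\]
We only allow choices with $\alpha_w>0$. The definitions are made so that $a_w(1,s_v)=\alpha_v/2$ and $a_w(1,s_w)=\alpha_w$. They give
\begin{equation}\label{eq:gain}
m_w=g(\tau,\theta)\,\frac{m_v}b,\quad\text{ where }\quad g(\tau,\theta)\coloneqq(1+\tau)\theta_-\Big(\theta_--\frac{|\theta-1|}\tau\Big)^{n-1}\leq1+\tau.
\end{equation}

\begin{lemma}\label{lem:edge}
Let $w$ be a successor of $v$.
\begin{enumerate}
\item We have $\alpha_wM_{s_w}\leq a_w\leq\frac12\alpha_vM_{s_v}$. Moreover, $z_v\leq z_w\leq(1+\tau)z_v$ and $\alpha_w/p_w\leq\alpha_v/(2p_v)$.
\item There is a function $d_w$, vanishing outside the open interval between $s_v$ and $s_w$, such that
\begin{gather}
La_w^n=m_wM_{s_w}^n-\frac{m_v}bM_{s_v}^n+\int M_s^n\,d_w(s)\dd s,\label{eq:edge}\\
0\leq d_w\leq\frac{(n-1)(1+1/\tau)}{s_v}\cdot\frac{m_v}b.\label{eq:density}
\end{gather}
\end{enumerate}
\end{lemma}

\begin{proof}
Since $(x,y)\leq M_s(x,y)\cdot(1,s)$ coordinatewise, we have $M_{s'}\leq M_{s'}(1,s)M_s$ for all $s,s'$. Thus $z_v\leq z_v(1,s_w)M_{s_w}$ and $z_w\leq z_w(1,s_v)M_{s_v}=(1+\tau)z_v$. These give the two bounds for $a_w$. In particular $z_w\geq z_v$, so $p_w\geq p_v$. As $\alpha_w\leq\alpha_v/2$, this proves (1).

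For $s$ strictly between $s_v$ and $s_w$, set
\[
d_w(s)\coloneqq(n-1)\frac{p_vp_w}{L\theta_-s_v}\,a_w(1,s)^{n-2}.
\]
On this interval, $a_w(1,s)$ is affine with end values $\alpha_v/2$ and $\alpha_w\leq\alpha_v/2$. Since $p_v/L=\alpha_v/(2\tau)$, we obtain \eqref{eq:density}.

Both sides of \eqref{eq:edge} are locally Lipschitz, homogeneous of degree $n$, and independent of $y$ when $y/x$ is small. So it suffices to compare their derivatives in $x$ at $(1,y)$, for $y\neq s_v,s_w$. Divided by $n$, the derivative of the left side is
\[
a_w(1,y)^{n-1}\big(p_w\one_{y<s_w}-p_v\one_{y<s_v}\big).
\]
This function of $y$ vanishes for large $y$, jumps by $-m_w$ at $s_w$ and by $m_v/b$ at $s_v$, and has derivative $-d_w$ elsewhere. By the computation in \eqref{eq:tail}, the right side gives the same function.
\end{proof}

Let $\cN$ be a set of nodes obtained from the root by finitely many expansions, each node being expanded at most once. Its \emph{leaves} are the nodes that have not been expanded. Define
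\[
\sigma_\cN\coloneqq\sum_{w\in\cN\setminus\{o\}}d_w(s)\dd s+\sum_{w\text{ leaf}}m_w\delta_{s_w}.
\]
Fix $(x,y)\neq(0,0)$. Let $Z_\cN=\sum a_uF_u^*$ be the divisor in which $o$ has coefficient $a_o(x,y)$, and the $L_w$ points of the path ending at $w$ have coefficient $a_w(x,y)$.

\begin{lemma}\label{lem:finite}
The divisor $-Z_\cN$ is nef, and
\begin{gather*}
\fb_\la(Z_\cN)=\{f\in R\mid\ord_w(f)\geq\la z_w(x,y)\text{ for all }w\in\cN\},\\
\e(\fb_\bullet(Z_\cN))=\int M_s(x,y)^n\dd\sigma_\cN(s).
\end{gather*}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:edge}(1), $a_w\leq a_v/2$ whenever $w$ is a successor of $v$. So Lemma \ref{lem:cluster}(1) applies. We have $\ord_w(Z_\cN)=z_w(x,y)$ at the nodes, and $\ord_u(Z_\cN)$ is affine along the paths between them. By \eqref{eq:concave}, the conditions at the nodes imply those at the other points. Finally, the multiplicity is $a_o^n+\sum_wL_wa_w^n$, where $a_o^n=m_oM_{s_o}^n$. When we substitute \eqref{eq:edge}, the term $m_vM_{s_v}^n$ of each expanded node is cancelled by its $b$ successors.
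\end{proof}

\subsection{Distributing a measure}
An expansion replaces one atom of $\sigma_\cN$ by $b$ atoms and adds a bounded density. We now repeat this operation so as to approach a prescribed measure.

Let $\rho$ be a finite measure whose support is a compact interval $Q$, possibly a point. Then $\rho$ is the image of $|\rho|$ times Lebesgue measure under a continuous non-decreasing surjection $\phi\colon[0,1]\to Q$. For a closed interval $I\subset[0,1]$, let $\rho^I$ be the image of $|\rho|$ times Lebesgue measure on $I$. It has mass $|\rho||I|$, is supported on $\phi(I)$, and agrees with $\rho$ on the interior of $\phi(I)$.

Fix an interval $[s_-,s_+]\subset\bR_{>0}$ and a constant $K$. A node $v$, equipped with a closed interval $Q_v\subset[s_-,s_+]$ containing $s_v$ and a measure $\rho_v$ on $Q_v$, is \emph{ready} if
\begin{equation}\label{eq:ready}
\ep_v\coloneqq\log\frac{|\rho_v|}{m_v}\in(0,1],\qquad\rho_v\geq\frac{Km_v}{\ep_v^2}\one_{Q_v}\dd s,\qquad\frac{\alpha_v}{p_v}\leq\frac{\ep_v}{10}.
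\end{equation}
In this case, $\supp(\rho_v)=Q_v$, and $Q_v$ has length at most $3\ep_v^2/K$.

\begin{lemma}\label{lem:ready}
Suppose $K$ is large in terms of $n$ and $s_-$. Then every ready node $v$ has an expansion in which all successors $w$ are ready and
\[
\rho_v=\sum_w\big(\rho_w+d_w\dd s\big),\qquad\ep_w\leq0.96\,\ep_v,\qquad z_w\leq(1+\ep_v/10)\,z_v.
\]
\end{lemma}

\begin{proof}
Write $\ep\coloneqq\ep_v$. The implied constants below depend only on $n$ and $s_-$. By the last condition in \eqref{eq:ready}, there is $L$ with $\tau\in[\ep/20,\ep/10]$. We use this $L$ for all successors. Divide $[0,1]$ into $b$ equal intervals $I_w$. Let $\rho'_w\coloneqq\rho_v^{I_w}$, let $Q_w$ be its support, and choose any $s_w\in Q_w$. Then $|\theta-1|=O(\ep^2/K)$. So $\alpha_w>0$ for large $K$, and
\[
\log g(\tau,\theta)=\log(1+\tau)+O(\ep/K).
\]
The function $d\coloneqq\sum_wd_w$ vanishes outside $Q_v$. By \eqref{eq:density}, it satisfies $d\leq\gamma Km_v/\ep^2$ with $\gamma=O(\ep/K)$. Set $\rho_w\coloneqq\rho'_w-d\,\one_{Q_w}\dd s$. Then $\rho_v=\sum_w(\rho_w+d_w\dd s)$ and $(1-\gamma)\rho'_w\leq\rho_w\leq\rho'_w$. By \eqref{eq:gain},
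\[
\ep_w=\ep-\log(1+\tau)+O(\ep/K).
\]
Since $0.048\,\ep\leq\log(1+\tau)\leq0.1\,\ep$, we have $0.89\,\ep\leq\ep_w\leq0.96\,\ep$ for large $K$.

Next, $m_w\leq1.1\,m_v/b\leq0.55\,m_v$, so $m_w/\ep_w^2\leq0.7\,m_v/\ep^2$. Thus the second condition in \eqref{eq:ready} holds for $w$ once $\gamma\leq0.3$. The third condition and the bound on $z_w$ follow from Lemma \ref{lem:edge}(1).
\end{proof}

We fix such a $K$. If Lemma \ref{lem:ready} is applied indefinitely, all descendants $w$ of a ready node $v$ satisfy
\begin{equation}\label{eq:descendants}
z_w\leq\exp(3\ep_v)\,z_v.
\end{equation}

The density of a Cheeger measure may tend to zero at the ends of its support, so infinitely many ready nodes are needed to start the process. The next lemma provides them, and it is the place where the Cheeger inequality is used. The \emph{level} of a node is the number of expansions that lead to it from the root.

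\begin{lemma}\label{lem:start}
Let $\sigma$ be a Cheeger measure with support $[s_-,s_+]$. There is an infinite tree of nodes, consisting of expanded nodes, which we call \emph{outer}, and of ready leaves, with the following properties.
\begin{enumerate}
\item There is a constant $B$ such that each level has at most $B$ outer nodes. Each outer node $v\neq o$ has $L_v=1$, and $m_v\leq2b^{-j}m_o$ if its level is $j$.
\item $\sigma=\sum_{w\text{ leaf}}(\rho_w+d_w\dd s)$, and $d_v=0$ for outer nodes $v\neq o$.
\item There is a constant $\Lambda_0$ with $z_w\leq\Lambda_0z_o$ for all nodes $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma\geq hT_\sigma\dd s$, and let $\phi$ and $\sigma^I$ be as above. We use a large constant $\Theta$ and a small constant $\delta$. Call an interval $I=[ib^{-j},(i+1)b^{-j}]\subset[0,1]$ \emph{inner} if $|I|\leq\delta\,\dist(I,\{0,1\})$, and \emph{outer} otherwise. Among these intervals, those contained in an inner one are inner. For each $j$, at most $B\coloneqq2/\delta+2$ of them are outer. The maximal inner intervals cover $(0,1)$ and have disjoint interiors.

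The nodes will be indexed by the outer intervals and the maximal inner intervals, with expansion corresponding to subdivision. The root corresponds to $[0,1]$ and has $s_o\coloneqq\phi(1/2)$ and $m_o=\alpha_o^n\coloneqq|\sigma|/\Theta$. For the other outer intervals, take $L_v=1$ and $s_v=s_o$. An outer node of level $j$ then has
\[
\alpha_v=2^{-j}\alpha_o,\qquad p_v=(2-2^{-j})\alpha_o,\qquad m_v=(2-2^{-j})b^{-j}m_o.
\]
This proves (1).

Let $w$ correspond to a maximal inner interval $I$, and let $v$ be its predecessor. Then $\Theta'\coloneqq b|\sigma^I|/m_v$ lies in $[\Theta/2,\Theta]$. Set $Q_w\coloneqq\phi(I)$, and let $s_w$ be the point of $Q_w$ closest to $s_o$. The possible values of $\tau$ are the positive multiples of $\alpha_v/(2p_v)\leq1/2$. Choose $L_w$ so that $\tau$ is within $1/2$ of $0.45\,\Theta'\theta_-^{-n}$. As $\tau\to\infty$, we have $g(\tau,\theta)\sim\theta_-^n\tau$ uniformly for $\theta\in[s_-/s_+,s_+/s_-]$. Hence, for $\Theta$ large independently of $I$ and $\delta$,
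\[
\alpha_w>0,\qquad1\leq\tau\leq\Theta(s_+/s_-)^n,\qquad0.4\,|\sigma^I|\leq m_w\leq0.5\,|\sigma^I|.
\]
Statement (3) now follows from Lemma \ref{lem:edge}(1).

By \eqref{eq:density}, $d_w\leq4(n-1)|\sigma^I|/(s_-\Theta)$. Let $d\coloneqq\sum_wd_w$, the sum being over the leaves. If $s>s_o$ and $d_w(s)\neq0$, then $Q_w\subset(s,\infty)$. Also $T_\sigma(s)=\sigma((s,\infty))$ for $s>s_o$, since $s_o$ is a median. Arguing in the same way for $s<s_o$, we find for large $\Theta$ that
\[
d\leq\frac{4(n-1)}{s_-\Theta}\,T_\sigma\leq\frac h4\,T_\sigma.
\]
Set $\rho_w\coloneqq\sigma^I-d\,\one_{Q_w}\dd s$. Then (2) holds, and $\frac34\sigma^I\leq\rho_w\leq\sigma^I$.

It remains to check that $w$ is ready. We have $1.5\leq|\rho_w|/m_w\leq2.5$, so $0.4\leq\ep_w\leq1$. On the interior of $Q_w$, we have $T_\sigma\geq|\sigma|\,\dist(I,\{0,1\})\geq|\sigma^I|/\delta$. Hence
\[
\rho_w\geq\frac{3h}{2\delta}\,m_w\one_{Q_w}\dd s.
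\]
Finally, $\alpha_w/p_w\leq2^{-j}$, where $b^{-j}=|I|\leq\delta$. So \eqref{eq:ready} holds for all leaves once $\delta$ is small.
\end{proof}

\subsection{Passing to the limit}

\begin{proposition}\label{prop:regular}
Every Cheeger measure $\sigma$ is the measure of a pair of $\fm$-filtrations of the complete regular local ring $R$.
\end{proposition}

\begin{proof}
Take the tree of Lemma \ref{lem:start}, and expand its leaves indefinitely by Lemma \ref{lem:ready}. Let $\cN_\infty$ be the resulting set of nodes. By \eqref{eq:descendants}, there is $\Lambda$ with $z_w\leq\Lambda z_o$ for all $w\in\cN_\infty$. Define
\begin{align*}
\fa_{\la,0}&\coloneqq\{f\in R\mid\ord_w(f)\geq\la p_w\text{ for all }w\in\cN_\infty\},\\
\fa_{\la,1}&\coloneqq\{f\in R\mid\ord_w(f)\geq\la p_w/s_w\text{ for all }w\in\cN_\infty\}.
\end{align*}
The numbers $p_w$ and $p_w/s_w$ are bounded, so these are $\fm$-filtrations. The condition at $w=o$ shows that they have positive multiplicity. Fix $(x,y)\neq(0,0)$, and write $z_w$ for $z_w(x,y)$. Then
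\[
\fc_{\la x,\la y}=\{f\in R\mid\ord_w(f)\geq\la z_w\text{ for all }w\in\cN_\infty\}.
\]

Let $\cN_k$ consist of the nodes of level at most $k$ in the tree of Lemma \ref{lem:start}, together with the first $k$ generations of descendants of the ready nodes among them. Its leaves are at most $B$ outer nodes of level $k$, and finitely many ready nodes with $\ep_w\leq\ep_k\coloneqq0.96^k$.

We claim that $\sigma_{\cN_k}\to\sigma$ weakly. By Lemmas \ref{lem:ready} and \ref{lem:start}(2),
\[
\sigma=\sum_{w\in\cN_k\setminus\{o\}}d_w\dd s+\sum_{w\text{ ready leaf of }\cN_k}\rho_w+r_k.
\]
Here $r_k$ is a tail of the series in Lemma \ref{lem:start}(2), so $|r_k|\to0$. The outer leaves contribute mass at most $2Bb^{-k}m_o$ to $\sigma_{\cN_k}$. For a ready leaf, $1\leq|\rho_w|/m_w\leq\exp(\ep_k)$, and $\rho_w$ is supported within distance $3\ep_k^2/K$ of $s_w$. The claim follows.

Set $Z_k\coloneqq Z_{\cN_k}$. By Lemma \ref{lem:finite} and the claim, $\e(Z_k)\to\int M_s(x,y)^n\dd\sigma(s)$. Since $\fc_{\la x,\la y}\subset\fb_\la(Z_k)$, we have $H(x,y)\geq\e(Z_k)$.

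For the reverse inequality, let $v$ be an outer leaf of $\cN_k$. The path in $\bT$ from $o$ to $v$ has $k+1$ points $u$. Set $U_v\coloneqq\frac1{k+1}\sum_uF_u^*$. Then $-U_v$ is nef by Lemma \ref{lem:cluster}(1), and $\ord_v(U_v)=1$. Consider
\[
\overline Z_k\coloneqq\exp(3\ep_k)Z_k+\Lambda z_o\sum_{v\text{ outer leaf}}U_v.
\]
Every node $w\notin\cN_k$ descends from a leaf $v$ of $\cN_k$. We have $z_w\leq\ord_v(\overline Z_k)$: use \eqref{eq:descendants} if $v$ is ready, and $z_w\leq\Lambda z_o$ if $v$ is outer. Since $\ord_w\geq\ord_v$ on $R$, it follows that $\fb_\la(\overline Z_k)\subset\fc_{\la x,\la y}$. Lemma \ref{lem:cluster}(2) and the triangle inequality for the $\ell^n$-norm give
\[
H(x,y)^{1/n}\leq\exp(3\ep_k)\,\e(Z_k)^{1/n}+B\Lambda z_o\,(k+1)^{(1-n)/n}.
\]
The last term tends to $0$, because $n\geq2$. Therefore $H=\int M_s^n\dd\sigma(s)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{ss:proofmain}

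\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $R$ is complete. Propositions \ref{prop:formula} and \ref{prop:cheeger} show that (1) implies (2). They also give the statements on uniqueness and support, since the support of a Cheeger measure is an interval.

Now let $\sigma$ be a Cheeger measure. By the Cohen structure theorem, $R$ is finite over a complete regular local subring $(A,\fm_A)$ with the same residue field. Let $d$ be the rank of $R$ over $A$. By Proposition \ref{prop:regular}, there is a pair $(\fb_{\bullet,0},\fb_{\bullet,1})$ of filtrations of $A$ with measure $\sigma/d$. Set $\fa_{\la,i}\coloneqq\fb_{\la,i}R$.

There are $A$-linear maps $A^d\to R$ and $R\to A^d$ whose cokernels have dimension less than $n$. Hence, for fixed $C$ and all ideals $J\supset\fm_A^{Cm}$ of $A$,
\[
\ell(R/JR)=d\,\ell(A/J)+O(m^{n-1}).
\]
Apply this to $\fb_{mx,0}$, to $\fb_{my,1}$, and to their sum. It follows that the function $H$ of the pair $(\fa_{\bullet,0},\fa_{\bullet,1})$ is $d$ times that of $(\fb_{\bullet,0},\fb_{\bullet,1})$. So the former pair has positive multiplicities and measure $\sigma$. Proposition \ref{prop:formula} now gives (1).
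\end{proof}

\section{Applications}\label{sec:app}

\subsection{Higher convexity}
Let $E$ be given by \eqref{eq:main} for any nonzero finite measure $\sigma$ with compact support in $\bR_{>0}$. Then $E$ is holomorphic near $[0,1]$, and
\[
\frac{E^{(j)}(t)}{(n)_j}=\int\xi_t(s)^j\,\frac{\mathrm{d}\sigma(s)}{(1-t+ts)^n},\quad\text{ where }\quad\xi_t(s)\coloneqq\frac{1-s}{1-t+ts}.
\]
Thus $\Delta_k(t)$ is the Gram determinant of $1,\xi_t,\dots,\xi_t^k$. Since $\xi_t$ is injective,
\begin{equation}\label{eq:gram}
\Delta_k(t)\geq0,\text{ with equality if and only if $\supp(\sigma)$ has at most $k$ points.}
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:hankel}]
Let $\sigma$ be the measure of the pair. Its support is either a point or infinite. This follows from Theorem \ref{thm:main} if $n\geq2$, and the support is a point if $n=1$. By Proposition \ref{prop:formula} and (V2), the support is $\{c\}$ if and only if $\widetilde\fa_{\bullet,0}=\widetilde\fa_{c\bullet,1}$. Now apply \eqref{eq:gram}.
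\end{proof}

\subsection{Arbitrary local rings}
Let $R$ be any Noetherian local ring of dimension $n\geq1$. We may assume it is complete, and we write $R_i=R/\fp_i$ and $l_i\coloneqq\ell(R_{\fp_i})$. The associativity formula for multiplicities gives
\begin{equation}\label{eq:assoc}
\e(\fa_\bullet)=\sum_{i=1}^rl_i\,\e(\fa_\bullet R_i);
\end{equation}
see \cite{Cut26}. Intersections of ideals do not commute with passing to $R_i$, so we need the following lemma.

\begin{lemma}\label{lem:component}
Let $\fb_{\bullet,t}$ be the geodesic between $\fa_{\bullet,0}R_i$ and $\fa_{\bullet,1}R_i$. Then $\e(\fa_{\bullet,t}R_i)=\e(\fb_{\bullet,t})$.
\end{lemma}

\begin{proof}
Clearly $\fa_{\bullet,t}R_i\subset\fb_{\bullet,t}$. Choose $g\notin\fp_i$ and $N$ with $g\fp_i^N=0$. Let $x,y\geq0$ satisfy $(1-t)x+ty=\la$, and let $f\in(\fa_{x,0}+\fp_i)\cap(\fa_{y,1}+\fp_i)$. For $k>N$, the binomial formula gives
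\[
gf^k\in\fa_{(k-N)x,0}\cap\fa_{(k-N)y,1}\subset\fa_{(k-N)\la,t}.
\]
For every divisorial valuation $v$ centered at the maximal ideal of $R_i$, it follows that $v(g)+kv(f)\geq(k-N)\la\,v(\fa_{\bullet,t}R_i)$. Letting $k\to\infty$ shows that $\fb_{\bullet,t}$ lies in the saturation of $\fa_{\bullet,t}R_i$. We conclude by (V2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $E_i$ be the multiplicity along the geodesic between $\fa_{\bullet,0}R_i$ and $\fa_{\bullet,1}R_i$. By \eqref{eq:assoc} and Lemma \ref{lem:component}, $E=\sum_il_iE_i$. For $0<t<1$, any geodesic satisfies $\fb_{\la,t}\supset\fb_{\la/(1-t),0}+\fb_{\la/t,1}$. So $E_i$ vanishes on $(0,1)$ if $E_i(0)E_i(1)=0$. For the remaining indices, let $\sigma_i$ be the measure of the pair on $R_i$, and set $\sigma\coloneqq\sum l_i\sigma_i$. Then
\begin{equation}\label{eq:ends}
E(t)\geq\int(1-t+ts)^{-n}\dd\sigma(s)\quad\text{ on }[0,1],\text{ with equality on }(0,1).
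\end{equation}
Equality holds at both endpoints if and only if, for each $i$, the numbers $E_i(0)$ and $E_i(1)$ are both zero or both positive.

(1) Analyticity and concavity follow from \eqref{eq:ends}, \eqref{eq:gram}, and \eqref{eq:second}; they are trivial if $\sigma=0$. Moreover, $E^{-1/n}$ is affine if and only if equality holds at both endpoints and $\supp(\sigma)$ is a single point $c$. By Proposition \ref{prop:formula} and the observation following (V4), this is equivalent to $v(\fa_{\bullet,0}R_i)=c\,v(\fa_{\bullet,1}R_i)$ for all $i$ and $v$.

(2) By Proposition \ref{prop:cheeger}, $\sigma$ is a sum of at most $r$ Cheeger measures. Conversely, write such a sum as $\sum_{i=1}^rl_i\sigma_i$, where each $\sigma_i$ is a Cheeger measure or zero. By Theorem \ref{thm:main}, there is a pair $(\fa^i_{\bullet,0},\fa^i_{\bullet,1})$ on $R_i$ with measure $\sigma_i$ if $\sigma_i\neq0$. If $\sigma_i=0$, let both filtrations be constant, equal to the maximal ideal. For $j=0,1$, let $\fa_{\la,j}\subset R$ be the intersection of the preimages of the ideals $\fa^i_{\la,j}$. These are $\fm$-filtrations.

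Choose $g_i\notin\fp_i$ lying in all the other $\fp_{i'}$. Then $g_i\fa^i_{\la,j}\subset\fa_{\la,j}R_i\subset\fa^i_{\la,j}$. The geodesic $\fb_{\bullet,t}$ between $\fa_{\bullet,0}R_i$ and $\fa_{\bullet,1}R_i$ therefore satisfies $g_i\fa^i_{\la,t}\subset\fb_{\la,t}\subset\fa^i_{\la,t}$. Hence $v(\fb_{\bullet,t})=v(\fa^i_{\bullet,t})$ for all divisorial $v$, and $E_i(t)=\e(\fa^i_{\bullet,t})$ by (V3). Summing over $i$ gives the required function.
\end{proof}

\end{document}
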